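\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\FF{\mathbb{F}}
\newcommand{\bbar}{\overline}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\ur}{\operatorname{ur}}

\title{On the Hahn-Witt series and the norm map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of Efimov's theorem on the canonical automorphism $\varphi_{\pi}$ of the field of Hahn-Witt series $HW_{(K,\pi)}(\bbar{\FF}_q),$ where $K$ is any local field and $\pi$ is any uniformizer. The theorem says that $\varphi_{\pi}$ acts on $K^{\ab}$ as the Artin symbol of $-\pi.$

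We show that $-\pi$ is a norm from every finite extension of $K$ fixed by $\varphi_{\pi},$ by writing down an element with this norm. The verification consists in comparing the constant terms of two Hahn series, and it is the same in equal and in mixed characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we revisit the Frobenius automorphism of the field of Hahn-Witt series $HW(\bbar{\FF}_p).$ This is the algebraically closed extension of $\Q_p,$ constructed by Lampert \cite{La86} and Poonen \cite{Po93}, whose elements are the sums $\sum_{i\in\Q}[a_i]p^i$ with Teichm\"uller coefficients and well-ordered support. Raising each $a_i\in\bbar{\FF}_p$ to the power $p$ defines an automorphism $\varphi.$

Although $\varphi$ is explicit, its effect on a given algebraic number is hard to see, because the expansions of algebraic numbers are complicated. Kedlaya \cite{Ke01} bounded their order types by $\omega^{\omega},$ and by a recent result of Wang and Yuan \cite{WY26} the only possible infinite order types are $\omega$ and $\omega^{\omega}.$ For the $p$-power roots of unity, initial segments of the expansions were computed in \cite{WY20, WY21} and in \cite[Section 3]{Ef24}. Kontsevich asked how $\varphi$ acts on these roots of unity, and Efimov found the answer.

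\begin{theo}[{\cite[Theorem 1.2]{Ef24}}]\label{th:roots_of_unity}
For every prime $p$ and every $p$-power root of unity $\zeta\in HW(\bbar{\FF}_p),$ we have $\varphi(\zeta)=\zeta^{-1}.$
\end{theo}

This is the case $(K,\pi)=(\Q_p,p)$ of a general statement. Let $K$ be a non-archimedean local field of any characteristic, with residue field $\FF_q$ and with a uniformizer $\pi.$ The sums $\sum_{i\in\Q}[a_i]\pi^i$ with $a_i\in\bbar{\FF}_q$ and well-ordered support form an algebraically closed field $HW_{(K,\pi)}(\bbar{\FF}_q),$ see Section \ref{sec:Hahn}. The rule $a_i\mapsto a_i^q$ defines a $K$-automorphism $\varphi_{\pi},$ with fixed field $HW_{(K,\pi)}(\FF_q).$ Let $K^{\ab}$ be the maximal abelian extension of $K$ inside $HW_{(K,\pi)}(\bbar{\FF}_q),$ and let $\theta_K:K^*\to\Gal(K^{\ab}/K)$ be the Artin map, normalized as in Section \ref{sec:CFT}. Our aim is a new proof of the main theorem of \cite{Ef24}, which is written there as $\can_K(\pi)=-\pi.$

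\begin{theo}[{\cite[Theorem 1.3]{Ef24}}]\label{th:main}
For every local field $K$ and every uniformizer $\pi\in K,$ the restriction of $\varphi_{\pi}$ to $K^{\ab}$ equals $\theta_K(-\pi).$
\end{theo}

The only earlier proof known to us is the original one. It constructs Lubin-Tate torsion points in equal characteristic, and transports them to approximate torsion points over highly ramified $p$-adic fields. Krasner's lemma turns this into a congruence. The congruence is then improved by an induction along the tower $K(\pi^{1/p^k}),$ using estimates for wildly ramified norms.

None of these steps is needed here. By the defining properties of $\theta_K,$ Theorem \ref{th:main} reduces to the following statement, which we prove directly.

\begin{theo}\label{th:norm}
Let $L$ be a finite extension of $K$ contained in $HW_{(K,\pi)}(\FF_q).$ Then $-\pi\in\Nm_{L/K}(L^*).$
\end{theo}

The idea is as follows. Take a uniformizer $y$ of $L,$ and replace $\pi$ by a variable $t$ in its expansion. This gives a Hahn series $Y$ such that the norm of $Y-y$ is $t-\pi$ times a unit. Separating the negative powers of $t$ from the non-negative ones, we find that the constant term of this unit is a norm. Hence so is the constant term $-\pi$ of $t-\pi.$

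Two ingredients are borrowed. One is the description of Hahn-Witt series as Hahn series modulo $t-\pi,$ which is Efimov's form \cite[Section 2]{Ef24} of Poonen's construction. The other is the recursion \eqref{eq:recursion} that separates the powers of $t.$ It is the classical way to solve a Wiener-Hopf factorization problem by successive substitution (compare Baxter \cite{Ba60}), and here it takes the place of the Weierstrass preparation theorem.

Section \ref{sec:Hahn} contains the background needed to state the theorems, and Section \ref{sec:model} gives a motivating example. The reduction to Theorem \ref{th:norm} is made in Section \ref{sec:CFT}, and Theorem \ref{th:norm} is proved in Section \ref{sec:proof}.

\medskip
{\noindent{\bf Notation.}} {\it The valuation $v$ is normalized by $v(\pi)=1,$ and $\cO_L$ is the valuation ring of a local field $L.$ Congruences between Hahn series are understood coefficientwise.}

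\section{Hahn series and Hahn-Witt series}
\label{sec:Hahn}

Nothing in this section is new; we follow \cite[Sections 3--5]{Po93} and \cite[Section 2]{Ef24}.

Let $R$ be an integral domain. The series $f=\sum_{i\in\Q}f_it^i$ with $f_i\in R$ and with well-ordered support $\supp(f)=\{i:f_i\ne 0\}$ form a ring $R((t^{\Q})).$ In this ring the lowest term of a product is the product of the lowest terms. We write $\ct(f)=f_0$ for the constant term. We will use two elementary facts.

\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{H:ct} The series with all exponents $\geq 0$ form a subring $R[[t^{\Q}]].$ The series with all exponents $\leq 0$ also form a subring. On each of these two subrings, $\ct$ is a homomorphism of $R$-algebras.

\item\label{H:unit} If $f\in R[[t^{\Q}]]$ and $\ct(f)\in R^*,$ then $f$ is invertible in $R[[t^{\Q}]].$
\end{enumerate}

For \ref{H:ct}, note that two exponents which are both $\geq 0,$ or both $\leq 0,$ add up to zero only if both vanish. For \ref{H:unit}, write $f=\ct(f)(1-h).$ The exponents of $h$ are bounded below by a positive number, so $\sum_{n\geq 0}h^n$ is a Hahn series.

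Let $E$ be $\FF_q$ or $\bbar{\FF}_q.$ The ring of $\pi$-typical Witt vectors $W_{(K,\pi)}(E)$ is $\cO_K$ in the first case, and the valuation ring of the completed maximal unramified extension of $K$ in the second. We denote by $[a]$ the Teichm\"uller lift of $a\in E.$

\begin{defi}\label{def:HW}
We put $HW_{(K,\pi)}(E)=W_{(K,\pi)}(E)((t^{\Q}))/(t-\pi).$
\end{defi}

The next proposition is presupposed by the statement of Theorem \ref{th:main}. It is due to Poonen \cite{Po93} for $(\Q_p,p),$ and it is stated for all $(K,\pi)$ in \cite{Ef24}. We recall the argument for the reader's convenience.

\begin{prop}\label{prop:background}
1) Each $x\in HW_{(K,\pi)}(E)$ has exactly one representative of the form $\sum_i[a_i]t^i.$ We call it the expansion of $x,$ and write $x=\sum_i[a_i]\pi^i.$

2) The ring $HW_{(K,\pi)}(E)$ is a field, and $v(x)=\min\{i:a_i\ne 0\}$ is a valuation extending that of $K,$ with value group $\Q$ and residue field $E.$

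3) The field $HW_{(K,\pi)}(\bbar{\FF}_q)$ is algebraically closed.
\end{prop}

\begin{proof}
1) Put $R=W_{(K,\pi)}(E).$ The sums $s_i(f)=\sum_{n\in\Z}f_{i+n}\pi^n\in R[\pi^{-1}],$ for $i\in\Q,$ vanish when $f$ is a multiple of $t-\pi.$ Conversely, if they all vanish, then $f=(t-\pi)h,$ where
$$h_i=\sum_{n\geq 0}f_{i+1+n}\pi^n=-\sum_{n<0}f_{i+1+n}\pi^n.$$
Here the first formula gives $h_i\in R,$ and the second shows that $h$ is supported in the well-ordered set $\supp(f)+\Z_{\geq 0}.$ So the digits of the class of $f$ are determined by the equations $s_i(f)=\sum_n[a_{i+n}]\pi^n$ for $0\leq i<1.$ These have a unique solution, again supported in $\supp(f)+\Z_{\geq 0}.$

2) A non-zero expansion is invertible in $R((t^{\Q}))$ by \ref{H:unit}, so the quotient is a field. If all exponents of $f$ are $\geq r,$ then the same holds for the expansion of its class, and $a_r$ is the residue of $f_r.$ This gives the assertions about $v.$ It also shows that $v(x-x')$ is the first exponent at which the expansions of $x$ and $x'$ differ.

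3) Thus a closed ball is given by prescribing the digits below some exponent. A chain of balls prescribes compatible digits, with well-ordered support, and so has a common point. Hence the field is spherically complete, and has no proper immediate extensions. All its algebraic extensions are immediate, since $\Q$ is divisible and $\bbar{\FF}_q$ is algebraically closed.
\end{proof}

The Frobenius of $W_{(K,\pi)}(\bbar{\FF}_q),$ applied to the coefficients, induces the automorphism $\varphi_{\pi}.$ By the uniqueness of expansions, its fixed field is
\begin{equation}\label{eq:fixed_field}
F:=HW_{(K,\pi)}(\FF_q)=\cO_K((t^{\Q}))/(t-\pi).
\end{equation}

\section{A model computation}
\label{sec:model}

This section serves only as motivation. For $L=K(\pi^{1/d})$ Theorem \ref{th:norm} is clear, since $\Nm_{L/K}(-\pi^{1/d})=-\pi.$ Let us see how to recover the element $-\pi^{1/d}$ from an arbitrary uniformizer $y$ of $L.$

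The expansion $Y$ of $y$ is a power series in $t^{1/d},$ which takes the value $y$ at $t^{1/d}=\pi^{1/d}.$ Assume that its lowest term is $t^{1/d}.$ Dividing $Y-y$ by $t^{1/d}-\pi^{1/d},$ we get
$$1-\frac{y}{Y}=\Bigl(1-\frac{\pi^{1/d}}{t^{1/d}}\Bigr)\cdot V,\qquad V\in\cO_L[[t^{1/d}]]^*.$$
The lowest terms give $-\pi^{1/d}=-y/\ct(V).$

For a general $L$ the series $Y$ need not be a power series in any root of $t.$ Nevertheless, modulo any power of $\pi$ we can still split $1-y/Y$ into a factor with exponents $\leq 0$ and constant term $1,$ and a factor $V$ with exponents $\geq 0.$ We will see that, in the limit, $-y/\ct(V)$ again has norm $-\pi.$

\section{Local class field theory}
\label{sec:CFT}

We need two standard properties of the Artin map, see \cite[Chapter VI, Section 2]{CF67}. Let $K^{\ur}\subset K^{\ab}$ be the maximal unramified extension of $K.$

\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
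\item\label{A:Frob} For any uniformizer $\varpi,$ the restriction of $\theta_K(\varpi)$ to $K^{\ur}$ is the Frobenius, that is, the generator $1$ of $\Gal(K^{\ur}/K)\cong\hat{\Z}$ which induces $a\mapsto a^q$ on the residue field.

\item\label{A:norm} If $L/K$ is finite abelian and $x\in\Nm_{L/K}(L^*),$ then $\theta_K(x)$ acts trivially on $L.$
\end{enumerate}

\begin{prop}\label{prop:reduction}
Theorem \ref{th:norm} implies Theorem \ref{th:main}.
\end{prop}

\begin{proof}
Let $\sigma$ be the restriction of $\varphi_{\pi}$ to $K^{\ab}.$ Its fixed field is $K^{\ab}\cap F.$ By Theorem \ref{th:norm} and \ref{A:norm}, the element $\theta_K(-\pi)$ acts trivially on every finite subextension of this field. By Galois theory it lies in the closed subgroup generated by $\sigma,$ so $\theta_K(-\pi)=\sigma^m$ for some $m\in\hat{\Z}.$ On $K^{\ur}$ both $\sigma$ and $\theta_K(-\pi)$ act as the Frobenius, by the definition of $\varphi_{\pi}$ and by \ref{A:Frob}. Hence $m=1.$
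\end{proof}

In turn, Theorem \ref{th:main} implies Theorem \ref{th:roots_of_unity}. Indeed, for $a\in\Z_p^*$ the symbol $\theta_{\Q_p}(ap)$ acts on the $p$-power roots of unity by $\zeta\mapsto\zeta^{a^{-1}},$ see \cite[Chapter VI, Section 3.1]{CF67}.

\section{Proof of Theorem \ref{th:norm}}
\label{sec:proof}

Let $K\subset L\subset F,$ with $d=[L:K]$ finite, and let $y$ be a uniformizer of $L.$ The residue field of $F$ is $\FF_q,$ so $L/K$ is totally ramified. Therefore $v(y)=1/d,$ the elements $1,y,\dots,y^{d-1}$ form a basis of $\cO_L$ over $\cO_K,$ and the minimal polynomial $g\in\cO_K[X]$ of $y$ is Eisenstein of degree $d$ \cite[I, \S 6 and II, \S 2]{Se79}. After multiplying $y$ by a Teichm\"uller unit of $K,$ we may assume that its expansion is
$$Y=t^{1/d}+(\text{higher order terms})\in\cO_K[[t^{\Q}]].$$
By \ref{H:unit}, the series $Y$ is invertible in $\cO_K((t^{\Q})).$

We work in the ring $\cO_L((t^{\Q})),$ where $t$ is a variable and $y$ is a constant. This ring is free over $\cO_K((t^{\Q}))$ with the same basis $1,y,\dots,y^{d-1}.$ So the determinant of multiplication gives a multiplicative map
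$$\Nm:\cO_L((t^{\Q}))\to\cO_K((t^{\Q})).$$
In coordinates, $\Nm$ is the same polynomial over $\cO_K$ as $\Nm_{L/K}.$ Hence it respects congruences modulo $\pi^n,$ and \ref{H:ct} gives the following.

\begin{enumerate}[label=(N),ref=(N)]
\item\label{N} If all exponents of $f$ are $\geq 0$ (respectively $\leq 0$), then the same holds for $\Nm(f),$ and $\ct(\Nm(f))=\Nm_{L/K}(\ct(f)).$
\end{enumerate}

\subsection{The norm of \texorpdfstring{$1-y/Y$}{1-y/Y}}

The image of $g(Y)$ in $F$ is $g(y)=0.$ By \eqref{eq:fixed_field}, this means that $g(Y)$ is divisible by $t-\pi.$ As $Y^d/t$ is invertible, we can write
$$g(Y)=(t-\pi)\cdot\frac{Y^d}{t}\cdot U,\qquad U\in\cO_K((t^{\Q})).$$
The lowest terms of $g(Y),$ $t-\pi$ and $Y^d/t$ are the constants $g(0)=\Nm_{L/K}(-y),$ $-\pi$ and $1.$ So the lowest term of $U$ is the constant
\begin{equation}\label{eq:u}
u=\frac{\Nm_{L/K}(-y)}{-\pi}\in\cO_K^*.
\end{equation}
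By \ref{H:unit}, $U$ is a unit of $\cO_K[[t^{\Q}]].$ Since $g$ is the characteristic polynomial of multiplication by $y,$ we have $\Nm(Y-y)=g(Y).$ Dividing by $\Nm(Y)=Y^d,$ we obtain
\begin{equation}\label{eq:norm}
\Nm\Bigl(1-\frac{y}{Y}\Bigr)=\Bigl(1-\frac{\pi}{t}\Bigr)U.
\end{equation}
In view of \eqref{eq:u}, it remains to show that $u$ is a norm from $L.$

\subsection{Separating the exponents}

Put $Q_0=1.$ For $j\geq 1$ define $Q_j,V_j\in\cO_K((t^{\Q}))$ by
\begin{equation}\label{eq:recursion}
\frac{Q_{j-1}}{Y}=Q_j+V_j,
\end{equation}
where $Q_j$ collects the terms with exponent $<0$ and $V_j$ collects the terms with exponent $\geq 0.$ Put
$$c=1-\sum_{j\geq 1}\ct(V_j)\,y^j\in\cO_L^*.$$
The sum converges because $\ct(V_j)\in\cO_K.$ We claim that $\Nm_{L/K}(c)=u.$

Fix $n\geq 1,$ and consider the finite sums
$$Q=\sum_{j=0}^{nd-1}Q_jy^j,\qquad V=1-\sum_{j=1}^{nd}V_jy^j.$$
All exponents of $Q$ are $\leq 0,$ and $\ct(Q)=1.$ All exponents of $V$ are $\geq 0,$ and $\ct(V)\equiv c\bmod\pi^n,$ since $y^{nd}\in\pi^n\cO_L.$ By \eqref{eq:recursion}, we have
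\begin{equation}\label{eq:telescope}
\Bigl(1-\frac{y}{Y}\Bigr)Q=Q-\sum_{j=1}^{nd}(Q_j+V_j)y^j=V-Q_{nd}\,y^{nd}\equiv V\mod\pi^n.
\end{equation}

\subsection{Comparing the constant terms}

Apply $\Nm$ to \eqref{eq:telescope}, substitute \eqref{eq:norm}, and divide by $U.$ The result is
$$\Bigl(1-\frac{\pi}{t}\Bigr)\cdot\Nm(Q)\equiv U^{-1}\cdot\Nm(V)\mod\pi^n.$$
Both factors on the left have all exponents $\leq 0,$ and both factors on the right have all exponents $\geq 0.$ So by \ref{H:ct} and \ref{N}, taking constant terms gives
$$1\equiv u^{-1}\Nm_{L/K}(c)\mod\pi^n.$$
As $n$ is arbitrary, $\Nm_{L/K}(c)=u.$ Together with \eqref{eq:u}, this yields
$$\Nm_{L/K}(-y/c)=-\pi.$$
Theorem \ref{th:norm} is proved, and by Section \ref{sec:CFT} so are Theorems \ref{th:main} and \ref{th:roots_of_unity}. \qed

\end{document}
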